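\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{eg}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\newtheorem{Quest}[equation]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\FF}{\mathbb{F}}

\title[Antipodal singular cubes and envy-free division]
{Antipodal singular cubes and envy-free division between two groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the group sizes for which indivisible goods can always be divided between two groups of agents with monotone valuations so that the division is envy-free up to one good. This is possible exactly when there are at most five agents, or when the groups have sizes five and one. We also prove the conjecture of Jafari and Alipour that the generalized Kneser graph $K(2t,t,2)$ has chromatic number $6$. Both results follow from a covering theorem for $2$-intersecting families. Its proof loosely resembles the comparison, due to Jamil and Behrens, between singular cubes in a graph and the cells of a complex obtained by filling in the graph. That comparison proves the conjecture of Beaudou, Naserasr, and Tardif that homomorphisms between projective cubes are onto.
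\end{abstract}

\maketitle

\section{Introduction}

In \cite{KSV}, Kyropoulou, Suksompong, and Voudouris studied the division of a set $[m]=\{1,\dots,m\}$ of indivisible goods between two groups of agents. One group receives a subset of $[m]$ and the other receives its complement. Each agent has a valuation
$$ v\colon 2^{[m]}\to\mathbb{R} $$
which is \emph{monotone}, meaning that $v(A)\le v(B)$ for $A\subseteq B$. An agent \emph{objects} if the bundle $Y$ of the other group is nonempty and
\begin{equation}\label{eq:object}
v(Y\setminus\{g\})>v([m]\setminus Y)\qquad\text{for every } g\in Y.
\end{equation}
The allocation is \emph{envy-free up to one good} (EF1) if nobody objects. The basic existence problem is the following.

\begin{Quest}\label{quest:sizes}
For which $n_1\ge n_2\ge 1$ do two groups of sizes $n_1$ and $n_2$ always have an EF1 allocation?
\end{Quest}

For additive valuations in which each good is worth $0$ or $1$, this is answered in \cite{KSV}: EF1 allocations exist for the sizes $(5,1)$ and $(3,2)$, and can fail to exist for $(6,1)$, $(4,2)$, and $(3,3)$. Much less is known for other valuations. The sizes $(2,1)$ are treated in \cite{KSV}, and $(2,2)$ in \cite{BLLST} and \cite{GY}. To our knowledge, the cases $(3,2)$, $(4,1)$, and $(5,1)$ have remained open even for additive valuations. For $n$ agents with monotone valuations, one can achieve envy-freeness up to $O(\sqrt{n\log n})$ goods \cite{HMMS} (see also \cite{DF}), but such estimates do not decide when one good is enough.

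The problem is tied to a question in graph coloring. The \emph{generalized Kneser graph} $K(2t,t,2)$ has the $t$-element subsets of $[2t]$ as vertices, two of which are adjacent if they share at most one element. Jafari and Alipour \cite{JA} showed that its chromatic number is at most $6$, and conjectured that
\begin{equation}\label{eq:JA}
\chi(K(2t,t,2))=6\qquad\text{for all } t\ge 2.
\end{equation}
The best lower bound we know of which holds for all $t$ is $4$ \cite{JM}. It is shown in \cite{KSV} that \eqref{eq:JA} would give EF1 allocations for any five agents.

In this paper we will prove \eqref{eq:JA} (Theorem~\ref{thm:JA}) and answer Question~\ref{quest:sizes} completely (Theorem~\ref{thm:sizes}). For monotone valuations, and equally for additive ones, an EF1 allocation is guaranteed if and only if
$$ n_1+n_2\le 5\qquad\text{or}\qquad (n_1,n_2)=(5,1). $$
The case $(5,1)$ lies beyond the reduction to \eqref{eq:JA}. We will deduce both statements from our main result (Theorem~\ref{thm:main}). Call a family of sets \emph{$2$-intersecting} if any two members, equal or not, share at least two elements. The theorem says that for any six such families $\mc F_0,\dots,\mc F_5$ of subsets of $[m]$, there is a set $A$ with
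$$ [m]\setminus A\notin\mc F_0\qquad\text{and}\qquad A\notin\mc F_1\cup\dots\cup\mc F_5. $$

Our method in Section~\ref{sec:cube} comes from discrete cubical homology. A singular cube in a graph is defined only on vertices and edges, and it need not carry faces to cells. Jamil and Behrens \cite{JB} nevertheless compare singular cubes with the cellular chains of the complex obtained by filling in the subcubes of the graph. Under a local condition which they call quasimonophobicity, noninjective cubes may be sent to zero, because the contributions of their faces cancel. We apply this idea to singular cubes which commute with the antipodal map, where the resulting chain map is subject to the Borsuk--Ulam theorem. A Borsuk--Ulam argument on the level of chains was used by Wu and Yang \cite{WY} in their proof of Norine's conjecture, and we borrow that last step from them.

When the target graph is itself a cube, the comparison applies as it stands. We will show (Corollary~\ref{cor:BNT}) that it proves the conjecture of Beaudou, Naserasr, and Tardif \cite{BNT} that every homomorphism of projective cubes
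$$ PC(2r)\to PC(2k) $$
is onto. The case $k=1$ is due to Payan \cite{Payan}, and the case $k=2$ is proven in \cite{BNT}.

A counterexample to Theorem~\ref{thm:main} gives a singular cube in a graph which fills in to a $4$-sphere. This graph contains triangles, so the results of \cite{JB} do not apply to it. We build acyclic carriers from a local condition on the colors seen by a face, and verify it through dimension $5$. It will follow that the boundary of every $5$-face cancels, which is exactly what the Borsuk--Ulam theorem forbids.

\medskip
\textbf{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and records two standard facts about chain maps. In Section~\ref{sec:cube} we treat singular cubes in a cube, and deduce the result on projective cubes. In Section~\ref{sec:label} we state Theorem~\ref{thm:main}, attach singular cubes to a hypothetical counterexample, and handle the faces of dimension at most $4$. The faces of dimension $5$ are handled in Section~\ref{sec:five}, which completes the proof. Section~\ref{sec:app} contains the applications to Kneser graphs and to fair division, and ends with some questions.

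\section{Preliminaries}\label{sec:prelim}

A \emph{graph map} sends adjacent vertices to adjacent or equal vertices. A \emph{homomorphism} sends adjacent vertices to adjacent vertices. The vertices of the \emph{discrete cube} $I^m$ are the subsets of $[m]$, and two are adjacent if their symmetric difference has one element. A \emph{singular cube} in a graph $G$ is a graph map $I^m\to G$. The \emph{antipodal map} of $I^m$ is
$$ A\mapsto \ol A:=[m]\setminus A. $$

A \emph{$k$-face} of $I^m$ is an interval
$$ F=[P,Q]=\{A : P\subseteq A\subseteq Q\},\qquad \abs{Q\setminus P}=k. $$
When working inside $F$, we identify its vertices with the subsets of $Q\setminus P$ by $A\mapsto A\setminus P$. This changes neither the inclusions between vertices nor their differences $A\setminus B$. The faces are the cells of the solid cube $\Box^m$, and the antipodal map fixes no face of dimension less than $m$.

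All cell complexes are finite and regular. We write $C_*(K)$ for the cellular chains of $K$ with coefficients in $\FF_2$. Chain maps are always required to preserve the augmentation. An involution of $K$, always denoted $\tau$, is \emph{free} if it permutes the cells and fixes none of them. The following form of the Borsuk--Ulam theorem is a case of \cite[Lem.~3.1]{WY}.

\begin{lemma}\label{lem:BU}
Let $K$ be a complex of dimension at most $d$ with a free involution. Then there is no equivariant chain map from the $(d+1)$-skeleton of $\Box^m$ to $K$.
\end{lemma}

\begin{proof}
Let $x_0$ be a vertex of $\Box^m$. Since $\Box^m$ is acyclic and $(1+\tau)^2=0$, we can successively choose $x_i\in C_i(\Box^m)$ with
$$ \partial x_i=(1+\tau)x_{i-1},\qquad 1\le i\le d+1. $$
Let $y_i$ be the image of $x_i$ under such a chain map, so that $y_{d+1}=0$. Starting from $z_{d+2}=z_{d+1}=0$, we find $z_i\in C_i(K)$ with
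$$ y_i=\partial z_{i+1}+(1+\tau)z_i $$
by descending induction. Indeed, the boundary of the equation for $i+1$ shows that $y_i+\partial z_{i+1}$ is invariant, and by freeness an invariant chain lies in the image of $1+\tau$. The equation for $i=0$ shows that $y_0$ has augmentation $0$, which is a contradiction.
\end{proof}

An \emph{acyclic carrier} $\Gamma$ from $L$ to $K$ assigns to each cell $c$ of $L$ a nonempty acyclic subcomplex $\Gamma(c)\subseteq K$, with $\Gamma(c')\subseteq\Gamma(c)$ whenever $c'$ is a face of $c$. It \emph{carries} a chain map $\varphi$ if $\varphi(c)\in C_*(\Gamma(c))$ for all $c$.

\begin{lemma}[{\cite[\S 13]{Munkres}}]\label{lem:carrier}
An acyclic carrier $\Gamma$ carries some chain map, and any two chain maps carried by $\Gamma$ are chain homotopic. If $L$ and $K$ have free involutions and $\Gamma(\tau c)=\tau\Gamma(c)$ for all $c$, then $\Gamma$ carries an equivariant chain map.
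\end{lemma}

The equivariant statement follows from the usual induction on skeleta, by making the choice on one cell of each orbit.

\section{Singular cubes in a cube}\label{sec:cube}

In this section we treat a case where the comparison of \cite{JB} can be used directly. Our goal is the following theorem.

\begin{theorem}\label{thm:onto}
Let $d\ge1$, and let $\sigma\colon I^m\to I^d$ be a singular cube which commutes with the antipodal maps. Then $\sigma$ maps some $d$-face of $I^m$ bijectively onto $I^d$.
\end{theorem}

We need a chain map which discards the noninjective faces. Such a map appears in \cite{EH}, in \cite{JSA}, and, for quasimonophobic graphs, in \cite{JB}. We include a short construction over $\FF_2$ for completeness.

Give an edge of $I^m$ the letter $j\in[d]$ if the images of its ends differ in the element $j$, and the letter $0$ if these images are equal. Every increasing path from $P$ to $Q$ in a $k$-face $F=[P,Q]$ then spells a word of length $k$. Let $n_F(w)\in\FF_2$ be the parity of the number of paths which spell $w$.

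\begin{lemma}\label{lem:words}
The value $n_F(w)$ does not depend on the order of the letters of $w$.
\end{lemma}

\begin{proof}
Let $w'$ be obtained from $w$ by exchanging two consecutive distinct letters $i$ and $j$. The two corresponding steps of a path run along two sides of a square. The other two sides have the same total effect in $I^d$, so they also have the letters $i$ and $j$, in some order. Switching sides is therefore an involution without fixed points on the set of paths which spell $w$ or $w'$. Hence $n_F(w)=n_F(w')$.
\end{proof}

We may thus write $n_F(J)$ for a $k$-element set $J\subseteq[d]$. Let $\bra{x,J}$ denote the face of $I^d$ through the vertex $x$ with directions $J$, and define
$$ \beta(F):=\sum_{\abs J=k}n_F(J)\,\bra{\sigma(P),J}. $$

\begin{lemma}\label{lem:beta}
The map $\beta\colon C_*(\Box^m)\to C_*(\Box^d)$ is an equivariant chain map. If $\beta(F)\ne0$, then $\sigma$ maps $F$ bijectively onto a face.
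\end{lemma}

\begin{proof}
Put $x=\sigma(P)$. Let $x^j$ be obtained from $x$ by adding or removing $j$, and let $x^0=x$. An increasing path across a facet of $F$ extends uniquely to a path from $P$ to $Q$, by adding either a last or a first step. Sorting by the letter $j$ of this step and using Lemma~\ref{lem:words}, we get
$$ \beta(\partial F)=\sum_{\abs J=k-1}\ \sum_{j=0}^d n_F(Jj)\,\bigl(\bra{x,J}+\bra{x^j,J}\bigr). $$
The terms with $j=0$ or $j\in J$ vanish, and the remaining terms add up to $\partial\beta(F)$.

The antipodal map reverses increasing paths, so $n_{\tau F}(J)=n_F(J)$. If this number is nonzero, then $\sigma(Q)$ lies in $\bra{x,J}$. This gives equivariance. In the same situation every ordering of $J$ is spelled by some path, so $\sigma(F)$ contains all $2^k$ vertices of $\bra{x,J}$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
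If there is no such face, then $\beta$ takes values in the chains of the boundary of $\Box^d$. The antipodal map is free there, which contradicts Lemma~\ref{lem:BU}.
\end{proof}

For $k\ge1$, the \emph{projective cube} $PC(2k)$ is obtained from $I^{2k+1}$ by identifying antipodal vertices.

\begin{corollary}\label{cor:BNT}
Every homomorphism $\theta\colon PC(2r)\to PC(2k)$ is onto.
\end{corollary}

\begin{proof}
Each vertex of $PC(2k)$ has one representative of even size and one of odd size. For $A\subseteq[2r+1]$, let $\sigma(A)$ be the representative of $\theta(\{A,\ol A\})$ whose size has the parity of $\abs A$. Then $\sigma\colon I^{2r+1}\to I^{2k+1}$ is a singular cube which commutes with the antipodal maps. It is onto by Theorem~\ref{thm:onto}, and hence so is $\theta$.
\end{proof}

\section{Labelings and faces of dimension at most four}\label{sec:label}

We now turn to our main result.

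\begin{theorem}\label{thm:main}
Let $\mc F_0,\dots,\mc F_5$ be $2$-intersecting families of subsets of $[m]$, some of which may be empty. Then there is a set $A\subseteq[m]$ with
$$ \ol A\notin\mc F_0\qquad\text{and}\qquad A\notin\mc F_1\cup\dots\cup\mc F_5. $$
\end{theorem}

The proof occupies this section and the next, so we first describe its plan. A counterexample yields singular cubes in the graph of a $4$-dimensional complex $\Sigma$ with a free involution. We will show that each face of dimension at most $4$ is carried by a contractible part of $\Sigma$, whichever of these singular cubes we use. This gives an equivariant chain map on the $4$-skeleton of $\Box^m$. On each $5$-face we will then choose the singular cube with more care, and conclude that the chain map kills the boundary of that face.

Until the end of the proof, suppose that $\mc F_0,\dots,\mc F_5$ is a counterexample. Replacing each $\mc F_i$ by the family of all supersets of its members gives another counterexample, and we may also enlarge the ground set in doing so. We therefore assume that $m\ge6$ and that each $\mc F_i$ is closed under taking supersets. The intersection condition will be used in the form
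\begin{equation}\label{eq:far}
A\in\mc F_i\ \text{ and }\ \ol B\in\mc F_i\quad\Longrightarrow\quad\abs{A\setminus B}\ge2.
\end{equation}

Define the \emph{level} of a vertex of $I^m$ by
$$ \ell(A):=\begin{cases} +1, & A\in\mc F_0,\\ -1, & \ol A\in\mc F_0,\\ 0, & \text{otherwise.}\end{cases} $$
By \eqref{eq:far}, $\ell$ is well defined and changes by at most $1$ along an edge. It is nondecreasing with respect to inclusion, and $\ell(\ol A)=-\ell(A)$. Vertices of level $0$ will be called \emph{neutral}.

An index $i\in[5]$ is a \emph{positive color} of $A$ if $A\in\mc F_i$, and a \emph{negative color} of $A$ if $\ol A\in\mc F_i$. Positive colors pass to supersets, and negative colors pass to subsets. Because we have a counterexample, each neutral vertex has at least one color of each kind.

We next describe the target. For $T\subseteq[5]$, let $\Delta^T$ be the simplex with vertex set $T$. For $T,H\subseteq[5]$, put
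$$ D(T,H):=\{(x,y)\in\Delta^T\times\Delta^H : x\text{ and }y\text{ have disjoint supports}\}. $$
Its cells are the products $\Delta^{T'}\times\Delta^{H'}$, where $T'\subseteq T$ and $H'\subseteq H$ are disjoint and nonempty. The complex $D([5],[5])$ has dimension $3$.\footnote{It is the $3$-sphere $\mathrm{Hom}(K_2,K_5)$, the usual target for topological obstructions to $5$-colorings; see \cite{BK}.} Let
$$ \Sigma:=D([5],[5])*\{+1,-1\} $$
be its suspension. Exchanging the two factors and the two poles defines a free involution of the $4$-dimensional complex $\Sigma$. The vertices of $\Sigma$ are the poles and the pairs $(i,j)$ with $i\ne j$.

\begin{defn}
A \emph{labeling} of a face $F$ is a map $\sigma$ from the vertices of $F$ to the vertices of $\Sigma$ with the following properties. If $A$ is not neutral, then $\sigma(A)$ is the pole $\ell(A)$. If $A$ is neutral, then $\sigma(A)=(i,j)$, where $i$ is a positive color and $j$ is a negative color of $A$.
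\end{defn}

By \eqref{eq:far}, a labeling is a singular cube in the graph in which two vertices of $\Sigma$ are adjacent if they lie in a common cell. Thus $\Sigma$ plays the role of the filled-in complex of \cite{JB}.

Let $\mc S$ be a nonempty set of labelings of a face, and let $F$ be that face or one of its subfaces. Write $T_{\mc S}(F)$ and $H_{\mc S}(F)$ for the sets of first and second coordinates of the labels $\sigma(A)$, where $\sigma\in\mc S$ and $A\in F$ is neutral. Let $\Pi(F)$ be the set of nonzero levels which occur on $F$, and define
$$ \Gamma_{\mc S}(F):=D\bigl(T_{\mc S}(F),H_{\mc S}(F)\bigr)*\Pi(F)\subseteq\Sigma. $$
This subcomplex increases with $F$ and with $\mc S$.

\begin{defn}
We say that $\mc S$ \emph{wraps} $F$ if $F$ has a neutral vertex and $T_{\mc S}(F)=H_{\mc S}(F)$.
\end{defn}

\begin{lemma}\label{lem:contractible}
If $\mc S$ does not wrap $F$, then $\Gamma_{\mc S}(F)$ is contractible.
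\end{lemma}

\begin{proof}
If $F$ has no neutral vertex, then $\ell$ is constant on $F$, and $\Gamma_{\mc S}(F)$ is a single pole. Otherwise $T=T_{\mc S}(F)$ and $H=H_{\mc S}(F)$ are nonempty and different. By symmetry, suppose that $i\in T\setminus H$. Moving $x$ along a straight line to the vertex $i$ keeps its support disjoint from that of $y$. This deforms $D(T,H)$ onto the simplex $\{i\}\times\Delta^H$. Hence $D(T,H)$ is contractible, and so is its join with $\Pi(F)$.
\end{proof}

In the next two proofs, sizes of vertices are measured inside the face.

\begin{lemma}\label{lem:sizes}
Suppose that $\mc S$ wraps a $k$-face $F$. Then $k\ge4$, the vertices of size at most $1$ have level $-1$, and the vertices of size at least $k-1$ have level $+1$.
\end{lemma}

\begin{proof}
Let $A\in F$ be neutral. It has a positive color in $T_{\mc S}(F)=H_{\mc S}(F)$, which is therefore a negative color of some $B\in F$. By \eqref{eq:far} we have $\abs A\ge2$. The same argument with a negative color of $A$ gives $\abs A\le k-2$. In particular $k\ge4$.

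The bottom vertex of $F$ lies below a neutral vertex and is not neutral, so it has level $-1$. Its neighbors have level at most $0$ and are not neutral, so they also have level $-1$. The statement about large vertices is dual.
\end{proof}

\begin{prop}\label{prop:four}
No set of labelings wraps a face of dimension at most $4$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sizes}, a wrapped face $F$ of dimension at most $4$ has dimension exactly $4$, and its neutral vertices are the six vertices of size $2$. Each of these has a positive color in $T_{\mc S}(F)$. Such a color is also a negative color of a neutral vertex $B\in F$. By \eqref{eq:far}, the only neutral vertex of $F$ at which it can be positive is then the complement of $B$ in $F$. The six neutral vertices thus require six different colors, and there are only five.
\end{proof}

\section{Faces of dimension five}\label{sec:five}

For $5$-faces we only need one labeling which does not wrap. Finding it comes down to a statement about graphs on five vertices. For a graph $G$ with vertex set $[5]$, let $\mc M(G)$ be the family consisting of the $2$-element sets which are not edges of $G$, together with the vertex sets of the triangles of $G$.

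\begin{lemma}\label{lem:graphs}
Let $G$ and $G'$ be graphs on $[5]$ such that every edge of $G$ meets every edge of $G'$. Suppose that $\mc M(G)$ and $\mc M(G')$ are colored so that
\begin{enumerate}
\item the same set of colors is used on both families, and
\item if $X\in\mc M(G)$ and $Y\in\mc M(G')$ have the same color, then $\abs{X\cap Y}\ge2$.
\end{enumerate}
Then at least six colors are used.
\end{lemma}

\begin{proof}
The hypotheses are symmetric in $G$ and $G'$, so there are three cases to consider.

\smallskip
\noindent\textbf{Case 1: $G$ has no edges.}
Here $\mc M(G)$ consists of all ten pairs. For each color $i$, let $V_i$ be the union of the pairs of color $i$ in $\mc M(G)$. By (2), every member of $\mc M(G')$ of color $i$ contains $V_i$. By (1) there is such a member, so $V_i$ has two or three elements. Let $a$ be the number of colors with $\abs{V_i}=3$, and $b$ the number with $\abs{V_i}=2$.

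Each of the ten pairs lies in some $V_i$. Each of the ten triples contains a member of $\mc M(G')$, since it contains a nonedge of $G'$ or is a triangle of $G'$. Hence each triple contains some $V_i$. Counting pairs and triples gives
$$ 3a+b\ge10,\qquad a+3b\ge10. $$
So $a+b\ge5$, and equality would force $a=b=5/2$. Therefore $a+b\ge6$.

\smallskip
\noindent\textbf{Case 2: $G$ has a triangle $\Delta$, and $G'$ has an edge.}
A pair which meets all three edges of a triangle is contained in that triangle. Thus every triangle of $G$ contains every edge of $G'$, and vice versa. We also note that if two distinct nonedges of $G'$ have the same color, then their union is a triangle of $G$. Indeed, by (1) and (2) some member of $\mc M(G)$ contains both of them.

Suppose first that $G'$ consists of one or two edges of $\Delta$. Choose a vertex $x$ common to these edges. Every triangle of $G$ contains $x$. The six pairs which avoid $x$ are therefore nonedges of $G'$ with distinct colors.

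Otherwise $G'$ consists of all three edges of $\Delta$. Then every edge of $G$ lies in $\Delta$, so $\Delta$ is the only triangle of $G$. The seven pairs not contained in $\Delta$ are nonedges of $G'$ with distinct colors.

\smallskip
\noindent\textbf{Case 3: neither graph has a triangle.}
Both families consist of pairs, so $X=Y$ in (2). Together with (1), this shows that each color is used exactly once in each family, and that $G=G'$. Any two edges of $G$ then meet, so $G$ is a star and has at most four edges. Hence $\mc M(G)$ has at least six members, all of different colors.
\end{proof}

\begin{prop}\label{prop:five}
Every $5$-face $F$ has a labeling $\sigma$ such that $\{\sigma\}$ does not wrap $F$.
\end{prop}

\begin{proof}
Identify the vertices of $F$ with the subsets of $[5]$, and take complements in $[5]$. Choose one positive color for each minimal neutral vertex of $F$. Give every other neutral vertex the color chosen for some minimal neutral vertex below it. Choose negative colors in the same way, starting from the maximal neutral vertices. These choices define a labeling $\sigma$.

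Suppose that $\{\sigma\}$ wraps $F$. By Lemma~\ref{lem:sizes}, all neutral vertices are pairs or triples, every pair has level at most $0$, and every triple has level at least $0$. Let the edges of $G$ be the pairs of level $-1$, and let the edges of $G'$ be the pairs whose complements have level $+1$. If an edge of $G$ were disjoint from an edge of $G'$, it would be adjacent in $F$ to the complement of that edge. This is impossible, since the levels differ by $2$. So every edge of $G$ meets every edge of $G'$.

A pair is neutral exactly when it is not an edge of $G$. A triangle of $G$ is neutral, because it is adjacent to a vertex of level $-1$, and a neutral triple is minimal exactly when it is a triangle of $G$. Thus $\mc M(G)$ is the family of minimal neutral vertices. Dually, $\mc M(G')$ is the family of complements of the maximal neutral vertices.

Color these two families by the positive and negative colors chosen above. Condition (1) of Lemma~\ref{lem:graphs} holds because $\{\sigma\}$ wraps $F$, and condition (2) is \eqref{eq:far}. The lemma requires six colors, which is a contradiction.
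\end{proof}

\begin{proof}[\textbf{Completion of the proof of Theorem~\ref{thm:main}}]
Let $\mc S$ be the set of all labelings of $I^m$. Every labeling of a face is the restriction of a member of $\mc S$. By Lemma~\ref{lem:contractible} and Proposition~\ref{prop:four}, $\Gamma_{\mc S}$ is an acyclic carrier from the $4$-skeleton of $\Box^m$ to $\Sigma$. The antipodal map exchanges positive with negative colors and negates levels, so
$$ \Gamma_{\mc S}(\tau F)=\tau\,\Gamma_{\mc S}(F). $$
Since $m\ge6$, Lemma~\ref{lem:carrier} gives an equivariant chain map $\varphi$ on the $4$-skeleton which is carried by $\Gamma_{\mc S}$.

Let $F$ be a $5$-face, and let $\sigma$ be given by Proposition~\ref{prop:five}. By Proposition~\ref{prop:four}, $\{\sigma\}$ does not wrap any proper face of $F$ either. So $\Gamma_{\{\sigma\}}$ is an acyclic carrier on the whole of $F$, and it carries a chain map
$$ \psi\colon C_*(F)\to C_*(\Sigma). $$
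On the boundary of $F$, both $\varphi$ and $\psi$ are carried by $\Gamma_{\mc S}$, so they are chain homotopic there. Hence $\varphi(\partial F)$ is homologous to $\psi(\partial F)=\partial\psi(F)$. As $\Sigma$ has no $5$-cells, we conclude that
$$ \varphi(\partial F)=0. $$
Sending every $5$-face to zero now extends $\varphi$ to an equivariant chain map from the $5$-skeleton of $\Box^m$ to $\Sigma$. This contradicts Lemma~\ref{lem:BU} with $d=4$.
\end{proof}

The next example shows that Theorem~\ref{thm:main} has no room for another family.

\begin{eg}\label{eg:six}
Let $m=4$, and let $\mc F_0$ consist of the sets with at least three elements. For each of the six pairs, take the family of sets containing that pair. All seven families are $2$-intersecting. If $\ol A\notin\mc F_0$, then $\abs A\ge2$, so $A$ lies in one of the other six. This is the wrapped $4$-face which was excluded in Proposition~\ref{prop:four}.
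\end{eg}

\section{Applications and questions}\label{sec:app}

We first deduce the conjecture of Jafari and Alipour.

\begin{theorem}\label{thm:JA}
For every $t\ge2$ we have $\chi(K(2t,t,2))=6$.
\end{theorem}

\begin{proof}
Suppose that there is a proper coloring with five colors. Each color class is $2$-intersecting. For $i\in[5]$, let $\mc F_i$ consist of the subsets of $[2t]$ which contain a member of the $i$th class. Let $\mc F_0$ consist of the sets of size at least $t+1$, which is also a $2$-intersecting family. Theorem~\ref{thm:main} gives a set of size at least $t$ which contains no colored set. This is absurd.

The upper bound is due to \cite{JA}, and is seen as follows. A $t$-set either contains one of the three pairs in $\{1,2,3\}$, or is disjoint from one of them. The $t$-sets containing a given pair form a $2$-intersecting family. So do the $t$-sets disjoint from a given pair, as they lie in a set of size $2t-2$. This gives six independent sets which cover the graph.
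\end{proof}

For a monotone valuation $v$, let $\mc E(v)$ be the family of nonempty sets $Y$ which satisfy \eqref{eq:object}. Thus an agent objects exactly when the bundle of the other group lies in $\mc E(v)$. The next lemma, and the deduction of Theorem~\ref{thm:balanced} from Theorem~\ref{thm:JA}, are the reduction of \cite{KSV}.

\begin{lemma}\label{lem:envy}
The family $\mc E(v)$ is $2$-intersecting.
\end{lemma}

\begin{proof}
Suppose that $Y,Z\in\mc E(v)$ and $\abs{Y\cap Z}\le1$. There are $g\in Y$ and $h\in Z$ with $Y\setminus\{g\}\subseteq\ol Z$ and $Z\setminus\{h\}\subseteq\ol Y$. Then
$$ v(\ol Y)<v(Y\setminus\{g\})\le v(\ol Z)<v(Z\setminus\{h\})\le v(\ol Y), $$
which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:balanced}
Two groups with at most five agents in total, all with monotone valuations, have an EF1 allocation in which the sizes of the bundles differ by at most one.
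\end{theorem}

\begin{proof}
Suppose first that $m=2t$. Nobody objects to a bundle with at most one good, so we may assume that $t\ge2$. If the theorem fails, color each $t$-set $A$ by an agent who objects when the first group receives $A$. For $t$-sets we have
$$ \abs{A\cap B}=\abs{\ol A\cap\ol B}. $$
By Lemma~\ref{lem:envy}, each color class is therefore $2$-intersecting, whichever group the agent belongs to. This is a proper coloring of $K(2t,t,2)$ with at most five colors, contradicting Theorem~\ref{thm:JA}.

If $m$ is odd, add a good which affects no valuation, apply the even case, and remove the added good. By monotonicity, an agent who objects after the removal would have objected before it.
\end{proof}

We can now answer Question~\ref{quest:sizes}.

\begin{theorem}\label{thm:sizes}
For $n_1\ge n_2\ge1$, the following are equivalent.
\begin{enumerate}
\item Groups of sizes $n_1$ and $n_2$ have an EF1 allocation for all monotone valuations.
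\item They have an EF1 allocation for all nonnegative additive valuations.
\item Either $n_1+n_2\le5$, or $(n_1,n_2)=(5,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). To see that (3) implies (1), it remains by Theorem~\ref{thm:balanced} to treat the sizes $(5,1)$. Let $v_0$ be the valuation of the single agent, and let $v_1,\dots,v_5$ be those of the other group. Apply Theorem~\ref{thm:main} to the families $\mc F_i=\mc E(v_i)$, and give $A$ to the single agent and $\ol A$ to the others. Nobody objects.

That (2) implies (3) is due to \cite{KSV}, and we recall the reason. Adding agents cannot create an EF1 allocation, so it is enough to give counterexamples for $(3,3)$, $(4,2)$, and $(6,1)$. An agent \emph{wants} a set if she values its goods at $1$ and all others at $0$. An agent who wants a pair objects exactly when her group receives neither of its goods.

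For $(3,3)$, take three goods, and let the agents of each group want the three pairs. Each group then needs two of the goods. For $(4,2)$, take four goods. Let the first group want $\{1,3\}$, $\{1,4\}$, $\{2,3\}$, $\{2,4\}$, and let the second want $\{1,2\}$, $\{3,4\}$. The first group needs all of $\{1,2\}$ or all of $\{3,4\}$, and then an agent of the second group objects. For $(6,1)$, take four goods, let the first group want the six pairs, and let the single agent want everything. The first group needs three goods, and then the single agent objects.
\end{proof}

The balance in Theorem~\ref{thm:balanced} cannot be kept for six agents, even for the sizes $(5,1)$. With four goods there are six balanced allocations, and an agent in either group can rule out any one of them by wanting a suitable pair.

Our proof is topological, and it gives no efficient way to find the allocation. For two groups of two agents with additive valuations, an efficient algorithm is given in \cite{GY}.

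\begin{Quest}
For additive valuations, can an EF1 allocation be found in polynomial time when the groups have sizes $(3,2)$ or $(5,1)$?
\end{Quest}

Finally, the first wrapped face in Example~\ref{eg:six} needs exactly as many colors as Theorem~\ref{thm:JA} does. Let $K(2t,t,s)$ be the graph in which two $t$-subsets of $[2t]$ are adjacent if they share fewer than $s$ elements. It governs envy-freeness up to $s-1$ goods in the same way.

\begin{Quest}
What is the minimum of $\chi(K(2t,t,3))$ over $t\ge3$, and is it again determined by the faces of small dimension?
\end{Quest}

\end{document}
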